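\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ud}{\,{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\se}{{\rm e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Cs}{C^\infty_{c,\sigma}}

\title{Asymptotic stability of homogeneous solutions to Navier--Stokes system with line singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A typical axisymmetric stationary solution of the three dimensional Navier--Stokes system which is homogeneous of degree $-1$ blows up like the inverse distance to its axis. The Hardy inequality fails for such a singularity, and the stability of these flows has been an open problem. We prove that all small solutions without swirl are asymptotically stable under arbitrarily large $L^2$-perturbations. For small solutions with swirl, including Serrin's vortex in a half-space, this holds for perturbations invariant under one nontrivial rotation about the axis. In the whole space, this symmetry can be replaced by smallness of the perturbation in $L^3$.
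\end{abstract}

\section{Introduction}

Let $D$ be either $\R^3$ or the half-space $\{x_3>0\}$. We write $x=(x',x_3)$ and $r=|x'|$, denote by $\Sigma=\{r=0\}$ the vertical axis, and put $\Omega=D\setminus\Sigma$. We study the initial value problem
\begin{align}
u_t-\Delta u+(u\cdot\nabla)u+\nabla p&=0,\qquad (x,t)\in\Omega\times(0,\infty),\label{NS}\\
\dv u&=0,\label{NSdiv}\\
u(x,0)&=u_0(x)\label{NSini}
\end{align}
for the velocity $u$ and the pressure $p$ of a fluid which is driven by a singularity on $\Sigma$.

The best known flows of this kind are the jets of Landau \cite{La}. By a theorem of \v Sver\'ak \cite{Sv}, they are the only nonzero stationary solutions which are homogeneous of degree $-1$ and smooth outside the origin. Karch and Pilarczyk \cite{KP} proved that small Landau solutions attract perturbations of arbitrary finite energy. Their idea was to absorb the interaction with the singular flow into the viscous term by a Hardy-type inequality, and then to obtain the decay by averaging in time. This result was extended in \cite{KPS} to small solutions in $L^{3,\infty}$ and in other spaces of multipliers from $\dot H^1$ to $L^2$, and in \cite{LZZ} to $L^p$-perturbations.

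Many more homogeneous solutions appear if singularities on the axis are allowed. Let $\theta$ be the polar angle, $e_\theta$ the corresponding unit vector, $y=\cos\theta=x_3/|x|$, and $x^\perp=(-x_2,x_1,0)$. Every smooth axisymmetric stationary solution of \eqref{NS}--\eqref{NSdiv} which is homogeneous of degree $-1$ has the form
\begin{equation}\label{V}
V(x)=U'(y)\frac{x}{|x|^2}+U(y)\frac{e_\theta}{r}+\Gamma(y)\frac{x^\perp}{r^2},
\end{equation}
where $y$ ranges over $I=(-1,1)$ or $I=(0,1)$, and (see \cite{Se,LLY1})
\begin{equation}\label{ode}
(1-y^2)\Gamma''+U\Gamma'=0,\qquad Q'''=-\frac{2\Gamma\Gamma'}{1-y^2},
\end{equation}
with
\begin{equation}\label{Q}
Q=(1-y^2)U'+2yU+\tfrac12U^2 .
\end{equation}
The values $U(\pm1)$ measure the flux of a line source or sink on the two half-axes, and $2\pi\Gamma(\pm1)$ is the circulation of a line vortex. Serrin's swirling vortex \cite{Se}, a classical model of a tornado, is a solution in the half-space with $V=0$ on $\partial D$, $U(1)=0$ and $\Gamma(1)\neq0$.

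The solutions without swirl ($\Gamma\equiv0$) in $\R^3\setminus\Sigma$ were classified by Li, Li and Yan \cite{LLY2}. They depend on four parameters: the value $U(0)$ and the coefficients of the quadratic polynomial $Q$. Following Li and Yan \cite{LY}, one distinguishes three types among the small ones.
\begin{itemize}
\item Type I: $Q\equiv0$. These are the Landau solutions, which form a curve in the space of parameters.
\item Type II: $Q\not\equiv0$ and $Q(1)=Q(-1)=0$. These solutions form a surface, and they have a logarithmic singularity on $\Sigma$.
\item Type III: all remaining solutions. They are of size $1/r$ near at least one half-axis.
\end{itemize}
Li and Yan \cite{LY} extended the theorem of \cite{KP} to Type II by an anisotropic Hardy inequality, and Zhao and Zheng \cite{ZZ} treated $L^p$-perturbations of these flows. Recently, Bradshaw and Palmer \cite{BP} introduced a class intermediate between Types II and III and proved the $L^2$-stability of some of its members under certain axisymmetric perturbations. The stability of the generic Type III has remained open. The obstacle is that a line has zero capacity, so the inequality $\|w/r\|_2\leqslant C\|\nabla w\|_2$ is false, even for $w$ vanishing near $\Sigma$.

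In this work we solve this problem: every small solution without swirl, of any type, is asymptotically stable under every $L^2$-perturbation. We also obtain stability theorems for solutions with swirl.

\medskip
\textbf{Notation.} The norm of $L^p$ is $\|\cdot\|_p$ and the inner product of $L^2$ is $(\cdot,\cdot)$. The set $\Cs(G)$ consists of smooth divergence free fields with compact support in $G$. Its closures in $L^p$ and $H^1$ are $L^p_\sigma(G)$ and $H^1_{0,\sigma}(G)$, and their elements are extended by zero to $\R^3$. We write $(a\otimes b,\nabla\varphi)=\int (a\cdot\nabla)\varphi\cdot b\ud x$. The letter $C$ stands for absolute constants, unless another dependence is indicated.

\section{Results and comments}

Let $V$ be given by \eqref{V}--\eqref{Q}. We measure its size by
\[
\ve=\sup_{y\in I}\big(|U(y)|+|\Gamma(y)|\big).
\]
If $u_0=V+w_0$ and $u=V$ on $\partial D$, the perturbation $w=u-V$ vanishes on $\partial D$ and satisfies in $\Omega$
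\begin{equation}\label{w}
\begin{gathered}
w_t-\Delta w+(w\cdot\nabla)w+(w\cdot\nabla)V+(V\cdot\nabla)w+\nabla\pi=0,\\
\dv w=0,\qquad w(x,0)=w_0(x).
\end{gathered}
\end{equation}
A \emph{weak solution} of \eqref{w} is a field
\[
w\in C_w\big([0,\infty),L^2_\sigma(D)\big)\cap L^2_{loc}\big([0,\infty),H^1_{0,\sigma}(D)\big)
\]
such that, for all $\varphi\in\Cs(\Omega)$ and $t\geqslant0$,
\begin{equation}\label{weak}
(w(t),\varphi)+\int_0^t\Big[(\nabla w,\nabla\varphi)-\big(w\otimes w+V\otimes w+w\otimes V,\nabla\varphi\big)\Big]\ud s=(w_0,\varphi).
\end{equation}
The test functions are supported off the axis because $V$ itself is a solution only there. For Type III, the tensor $V\otimes V$ is not locally integrable across $\Sigma$, and $\dv V$ is a nonzero measure on $\Sigma$. The condition $w\in H^1$ means that $u$ keeps the flux and the circulation of $V$ on the axis.

We call a field $w$ \emph{symmetric} if $w(\mathcal Rx)=\mathcal Rw(x)$ for some rotation $\mathcal R\neq{\rm Id}$ about $\Sigma$. This is weaker than axial symmetry: invariance under the rotation by $\pi$ suffices.

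Our results rest on the following substitute for the Hardy inequality.

\begin{theorem}[Hardy-type inequality]\label{th:H}
There is an absolute constant $C_0$ with the following property. Let $\ve\leqslant\frac14$ and $w\in\Cs(\Omega)$, and assume that either $\Gamma\equiv0$ or $w$ is symmetric. Then
\begin{equation}\label{H}
\bigg|\int_\Omega (w\cdot\nabla)w\cdot V\ud x\bigg|\leqslant C_0\,\ve\,\|\nabla w\|_2^2 .
\end{equation}
\end{theorem}

We put $\ve_0=\min\{\frac14,\frac1{2C_0}\}$ and state the main result.

\begin{theorem}\label{th:main}
Let $\ve\leqslant\ve_0$ and $w_0\in L^2_\sigma(D)$, and assume that either $\Gamma\equiv0$ or $w_0$ is symmetric. Then problem \eqref{w} has a weak solution such that
\begin{equation}\label{en}
\|w(t)\|_2^2+\int_s^t\|\nabla w(\tau)\|_2^2\ud\tau\leqslant\|w(s)\|_2^2
\end{equation}
for $s=0$ and all $t\geqslant0$, and
\begin{equation}\label{lim}
\lim_{t\to\infty}\|w(t)\|_2=0 .
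\end{equation}
Moreover, \eqref{lim} holds for every weak solution which satisfies the strong energy inequality, that is, \eqref{en} for $s=0$, almost all $s>0$, and all $t\geqslant s$.
\end{theorem}

\begin{corollary}\label{cor}
There is an absolute constant $\mu_0>0$ with the following property. If, in addition, $w_0\in L^p$ with $1\leqslant p<2$, then the solution constructed in Theorem~\ref{th:main} satisfies
\[
\|w(t)\|_2\leqslant C(w_0,\mu)(1+t)^{-\mu}\qquad\text{for}\quad 0<\mu<\min\Big\{\mu_0,\frac32\Big(\frac1p-\frac12\Big)\Big\}.
\]
\end{corollary}

Theorem \ref{th:main} covers a full neighborhood of zero in the four parameter family from \cite{LLY2}. Indeed, let $|Q|\leqslant a$ on $I$ and $|U(0)|\leqslant a$, with $a$ small. Then \eqref{Q} gives $|U|\leqslant Ca$ on $[-\frac12,\frac12]$. The identity $(1-y^2)UU'=QU-2yU^2-\frac12U^3$ shows that $|U|$ decreases towards the endpoints of $I$ wherever $|y|\geqslant\frac12$ and $2a<|U|<1$. Hence $\ve\leqslant Ca$. The theorem also applies to symmetric perturbations of those Serrin vortices for which $\ve\leqslant\ve_0$.

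If there is a vortex on the axis, the symmetry assumption in Theorem \ref{th:H} cannot be dropped, however small the vortex is.

\begin{proposition}\label{pr:fail}
Let $\ve\leqslant\frac14$ and $\Gamma(1)\neq0$. Then the quotient
\[
\|\nabla w\|_2^{-2}\int_\Omega(w\cdot\nabla)w\cdot V\ud x,\qquad 0\neq w\in\Cs(\Omega),
\]
is unbounded from above and from below.
\end{proposition}

Such flows are nevertheless stable. In the next theorem no symmetry is imposed, and the energy of the perturbation may be arbitrarily large.

\begin{theorem}\label{th:mild}
There is $\ve_1>0$ with the following property. Let $V$ be a smooth stationary solution of \eqref{NS}--\eqref{NSdiv} in $\R^3\setminus\Sigma$ such that $|V|\leqslant\ve_1/r$, and let $w_0\in L^3_\sigma(\R^3)$ satisfy $\|w_0\|_3\leqslant\ve_1$. Then problem \eqref{w} has a global mild solution, in the sense of \eqref{mild} below, such that
\[
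\|w(t)\|_3\leqslant C\|w_0\|_3,\qquad |w(x,t)|\leqslant\frac{C\|w_0\|_3}{\sqrt t}\Big(1+\frac{\sqrt t}{r}\Big)^{\frac14},\qquad\lim_{t\to\infty}\|w(t)\|_3=0 .
\]
If also $w_0\in L^2$, then $\|w(t)\|_2\leqslant C\|w_0\|_2$ and $\lim_{t\to\infty}\|w(t)\|_2=0$.
\end{theorem}

By Lemma \ref{l:ode} below, this applies to every solution \eqref{V} in $\R^3\setminus\Sigma$ with small $\ve$.

Let us comment on the proofs and their sources. The general scheme is that of \cite{KP}. Inequality \eqref{H} comes from a cancellation: the most singular part of a flow without swirl is the gradient of a function in $BMO$, so the div-curl lemma \cite{CLMS} applies. A bound of this kind for the planar source $x/|x|^2$ was used in exterior domains by Russo \cite{R} and Guillod \cite{G}, and the role of $BMO$ in form-boundedness goes back to Maz'ya and Verbitsky \cite{MV}. The use of symmetry to recover the Hardy inequality in the plane appears in \cite{GY,G}, and its failure for the planar vortex was observed in \cite{G}.

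Estimate \eqref{H} controls only the quadratic form of the linearized operator, so the analytic semigroup used in \cite{KP} is not at our disposal. We replace it by a divergence free cut-off, which lets us estimate the low frequencies of $w$ with test functions supported far from the axis. This is a variant of Schonbek's Fourier splitting \cite{Sch}, and we combine it with averaging in time as in \cite{M,BM}. Theorem \ref{th:mild} is proved by Kato's method \cite{K}, in norms adapted to the axis.

Two questions are not settled here. We do not know whether flows with swirl attract perturbations which are both large in $L^3$ and not symmetric. We also make no claim of uniqueness: the solutions from Theorems \ref{th:main} and \ref{th:mild} are constructed differently near $\Sigma$, and we do not assert that they coincide.

\section{Hardy-type inequality and existence of weak solutions}

We begin by showing that the first term in \eqref{V} is less singular than the other two.

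\begin{lemma}\label{l:ode}
If $\ve\leqslant\frac14$, then
\begin{equation}\label{odeest}
|U'(y)|+|\Gamma'(y)|\leqslant C\ve(1-y^2)^{-\frac14}\qquad\text{for all } y\in I.
\end{equation}
In particular, $U$ and $\Gamma$ have limits at the endpoints of $I$, and $|V|\leqslant C\ve/r$.
\end{lemma}

\begin{proof}
Let $m(y)=\exp\int_{1/2}^yU(s)(1-s^2)^{-1}\ud s$. Since $|U|\leqslant\frac14$, both $m$ and $1/m$ are bounded by $C(1-y^2)^{-1/8}$. By \eqref{ode}, the function $m\Gamma'$ is constant. The mean value theorem on $[\frac14,\frac34]$ bounds this constant by $C\ve$, so
\[
|\Gamma'|\leqslant C\ve(1-y^2)^{-\frac18},\qquad |Q'''|\leqslant C\ve(1-y^2)^{-\frac98}.
\]
Write $Q=Q_0+Q_1$, where $Q_0$ is the Taylor polynomial of $Q$ of degree two at $y=\frac12$. Integrating the bound for $Q'''$, we find $|Q_1|+|Q_1'|\leqslant C\ve$ on $I$. An integration by parts in \eqref{Q} gives $|\int Q\zeta\ud y|\leqslant C\ve\|\zeta\|_{C^1}$ for $\zeta\in C^1_c(\frac14,\frac34)$, and hence the same bound for $Q_0$. All norms on quadratic polynomials are equivalent, so the coefficients of $Q_0$ are bounded by $C\ve$. Thus $|Q|+|Q'|\leqslant C\ve$ on $I$, and $|U'(\frac12)|\leqslant C\ve$ by \eqref{Q}.

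Differentiating \eqref{Q}, we get $(1-y^2)U''+UU'=Q'-2U$. Therefore
\[
|(mU')'|=\frac{m\,|Q'-2U|}{1-y^2}\leqslant C\ve(1-y^2)^{-\frac98}.
\]
One more integration yields \eqref{odeest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:H}]
Denote the three terms in \eqref{V} by $V_1$, $V_2$, $V_3$.

\emph{The radial part.} Since $1-y^2=r^2/|x|^2$, Lemma \ref{l:ode} gives $|V_1|^2\leqslant C\ve^2/(r|x|)$. We use the following inequality of Li and Yan \cite{LY}:
\begin{equation}\label{LY}
\int\frac{|w|^2}{r|x|}\ud x\leqslant8\|\nabla w\|_2^2 .
\end{equation}
To check it, multiply the identity $\dv\frac{(x',0)}{r|x|}=\frac1{r|x|}-\frac r{|x|^3}$ by $|w|^2$ and integrate by parts. The left-hand side of \eqref{LY} is then at most $\|w/|x|\|_2^2+2\|w/|x|\|_2\|\nabla w\|_2$, and the classical Hardy inequality $\|w/|x|\|_2\leqslant2\|\nabla w\|_2$ concludes. Hence the contribution of $V_1$ is bounded by $\|\,|V_1|\,w\|_2\|\nabla w\|_2\leqslant C\ve\|\nabla w\|_2^2$.

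\emph{The polar part.} We have $V_2=\nabla\Phi$ in $\Omega$, where
\[
\Phi(x)=\int_{\pi/2}^{\theta}\frac{U(\cos\vartheta)}{\sin\vartheta}\ud\vartheta .
\]
In the case of the half-space, we put $\Phi=0$ for $x_3\leqslant0$. Then $\Phi\in W^{1,1}_{loc}(\R^3)$ and $|\nabla\Phi|\leqslant\ve/r$. The average of $1/r$ over any ball of radius $R$ is at most $C/R$, so the Poincar\'e inequality gives $\|\Phi\|_{BMO}\leqslant C\ve$. Since $\dv w=0$,
\[
\int(w\cdot\nabla)w\cdot V_2\ud x=-\sum_{i=1}^3\int\Phi\;\partial_iw\cdot\nabla w_i\ud x .
\]
By \cite{CLMS}, if $E,B\in L^2(\R^3)^3$, $\dv E=0$ and $\curl B=0$, then $E\cdot B$ belongs to the Hardy space $\mathcal H^1(\R^3)$, with norm at most $C\|E\|_2\|B\|_2$. We apply this to $E=\partial_iw$ and $B=\nabla w_i$. The duality between $\mathcal H^1$ and $BMO$ \cite{FS} bounds the contribution of $V_2$ by $C\ve\|\nabla w\|_2^2$.

\emph{The swirl.} If $\Gamma\equiv0$, the proof is finished. Let $w$ be symmetric, and put $w'=(w_1,w_2,0)$. The mean of $w'$ over a horizontal circle centered on $\Sigma$ is a horizontal vector fixed by $\mathcal R$, so it is zero. The Wirtinger inequality on these circles gives
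\[
\|w'/r\|_2\leqslant\|\nabla w\|_2 .
\]
The field $V_3$ is horizontal. Integrating by parts in $x_3$, we obtain
\[
\int(w\cdot\nabla)w\cdot V_3\ud x=\int\Big[(w'\cdot\nabla)w'\cdot V_3-(\partial_3w_3)\,w'\cdot V_3-w_3\,w'\cdot\partial_3V_3\Big]\ud x .
\]
Here $|V_3|\leqslant\ve/r$. Moreover, $\partial_3y=(1-y^2)/|x|$ and \eqref{odeest} imply $|\partial_3V_3|\leqslant C\ve/(r|x|)$. Hence the last integral is bounded by
\[
C\ve\|w'/r\|_2\big(\|\nabla w\|_2+\|w/|x|\|_2\big)\leqslant C\ve\|\nabla w\|_2^2 .\qedhere
\]
\end{proof}

The next lemma removes a tube around the axis from the support of a divergence free field. It will be used with small $R$ to prove existence, and with large $R$ to prove decay.

\begin{lemma}\label{l:cut}
For each $R>0$ there is a linear operator $\Pi_R:\Cs(D)\to\Cs(D)$ such that $\Pi_Rw=0$ for $r\leqslant R$ and
\begin{gather}
\|\Pi_Rw\|_2+R\|\nabla\Pi_Rw\|_2+R^{\frac32}\|\Pi_Rw\|_\infty+R^{\frac52}\|\nabla\Pi_Rw\|_\infty\leqslant C\|w\|_2,\label{cut1}\\
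\|w-\Pi_Rw\|_2^2\leqslant CR\|w\|_2\|\nabla w\|_2 .\label{cut2}
\end{gather}
In particular, $\Cs(\Omega)$ is dense in $L^2_\sigma(D)$. The operator $\Pi_R$ extends by continuity to $L^2_\sigma(D)$, and \eqref{cut2} holds on $H^1_{0,\sigma}(D)$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. Let $\eta\geqslant0$ be smooth, with integral one, and supported in the unit ball centered at $(0,0,2)$. Then $v=\eta*w\in\Cs(D)$ for both choices of $D$. Define a vector potential by $\psi_1=0$ and
\begin{align*}
\psi_2(x)&=\int_0^{x_1}v_3(s,x_2,x_3)\ud s,\\
\psi_3(x)&=\int_0^{x_2}v_1(0,s,x_3)\ud s-\int_0^{x_1}v_2(s,x_2,x_3)\ud s .
\end{align*}
Since $\dv v=0$, we have $\curl\psi=v$. Fix a smooth function $\chi=\chi(x')$ equal to $1$ for $r\leqslant1$ and to $0$ for $r\geqslant2$, and put
\[
\Pi_1w=v-\curl(\chi\psi).
\]
This field is divergence free, vanishes for $r\leqslant1$, and equals $v$ for $r\geqslant2$. It has compact support in $D$, because $\psi(x)$ depends only on the values of $v$ at the height $x_3$.

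Let $g(x)=\|w\|_{L^2(B(x,5))}$, so that $\|g\|_2+\|g\|_\infty\leqslant C\|w\|_2$. For $r\leqslant2$, the paths of integration defining $\psi(x)$ stay within distance $2$ of $x$. Hence $|v|+|\Pi_1w|+|\nabla\Pi_1w|\leqslant Cg$ everywhere, which proves \eqref{cut1}. Moreover,
\[
\|v-\Pi_1w\|_2^2\leqslant C\int_{\{r\leqslant2\}}g^2\ud x\leqslant C\int_{\{|x_1|\leqslant7\}}|w|^2\ud x\leqslant C\|w\|_2\|\partial_1w\|_2 .
\]
Together with $\|w-v\|_2\leqslant\min\{2\|w\|_2,3\|\nabla w\|_2\}$, this gives \eqref{cut2}.
\end{proof}

We now construct the solution by replacing the axis with a thin porous pipe, on which $u=V$.

\begin{proof}[Proof of Theorem \ref{th:main}: existence]
For $0<\delta<1$, let $\Omega_\delta=D\cap\{r>\delta\}$, and let $J_\delta$ be the convolution with a nonnegative radial mollifier of width $\delta$. Denote by $w_0^\delta$ the orthogonal projection of $w_0$ onto $L^2_\sigma(\Omega_\delta)$. We look for $w^\delta\in L^2_{loc}([0,\infty),H^1_{0,\sigma}(\Omega_\delta))$ such that $w^\delta(0)=w_0^\delta$ and
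\begin{equation}\label{approx}
\frac{\rm d}{{\rm d}t}(w^\delta,\varphi)+(\nabla w^\delta,\nabla\varphi)=\big(J_\delta w^\delta\otimes w^\delta+V\otimes w^\delta+w^\delta\otimes V,\nabla\varphi\big)
\end{equation}
for all $\varphi\in H^1_{0,\sigma}(\Omega_\delta)$. In $\Omega_\delta$, the field $V$ is bounded and divergence free. Also $\dv J_\delta w^\delta=0$ and $\|J_\delta w^\delta\|_\infty\leqslant C(\delta)\|w^\delta\|_2$. Therefore the Galerkin method (see \cite[Ch.~III]{T}) gives a unique global solution, with time derivative in $L^2_{loc}([0,\infty),H^1_{0,\sigma}(\Omega_\delta)^*)$, and this solution satisfies
\[
\frac12\frac{\rm d}{{\rm d}t}\|w^\delta\|_2^2+\|\nabla w^\delta\|_2^2=\int(w^\delta\cdot\nabla)w^\delta\cdot V\ud x .
\]

If $w_0$ is symmetric, then so is $w_0^\delta$, and by uniqueness so is $w^\delta(t)$. Inequality \eqref{H} extends by density to $H^1_{0,\sigma}(\Omega_\delta)$. In the symmetric case, one averages the approximating fields over the closed group generated by $\mathcal R$. Since $C_0\ve\leqslant\frac12$, we obtain
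\begin{equation}\label{endelta}
\frac{\rm d}{{\rm d}t}\|w^\delta\|_2^2+\|\nabla w^\delta\|_2^2\leqslant0,\qquad\|w^\delta(0)\|_2\leqslant\|w_0\|_2 .
\end{equation}

Fix $\varphi\in\Cs(\Omega)$. For small $\delta$ we have $(w_0^\delta,\varphi)=(w_0,\varphi)$, and \eqref{approx} shows that $t\mapsto(w^\delta(t),\varphi)$ is Lipschitz uniformly in $\delta$. Such fields $\varphi$ are dense in $L^2_\sigma(D)$ by Lemma \ref{l:cut}. Hence, along a sequence $\delta\to0$, the fields $w^\delta(t)$ converge weakly in $L^2$, locally uniformly in $t$, to some $w\in C_w([0,\infty),L^2_\sigma(D))$. By the gradient bound in \eqref{endelta} and the Rellich theorem, $w^\delta$ and $J_\delta w^\delta$ converge to $w$ strongly in $L^2_{loc}(\R^3\times[0,\infty))$. We may thus pass to the limit in \eqref{approx} and obtain \eqref{weak}. Inequality \eqref{en} with $s=0$ follows by weak lower semicontinuity.
\end{proof}

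We close this section with the example showing the effect of a vortex on the axis.

\begin{proof}[Proof of Proposition \ref{pr:fail}]
The proof of Theorem \ref{th:H} bounds the contributions of $V_1$ and $V_2$ without any symmetry, so only $V_3$ matters. Take $\psi\in C_c^\infty(\R^2\setminus\{0\})$, $v=(-\partial_2\psi,\partial_1\psi)$, and $\chi\in C_c^\infty(1,2)$ with $\|\chi\|_2=1$. For $w(x)=\chi(x_3)(v(x'/\lambda),0)$ and $\lambda\to0$, we have $\|\nabla w\|_2^2\to\|\Delta\psi\|_2^2$ and
\[
\int(w\cdot\nabla)w\cdot V_3\ud x\to\Gamma(1)A,\qquad A=2\int_{\R^2}\frac{v_rv_\vartheta}{r^2}\ud x',
\]
where $(r,\vartheta)$ are polar coordinates in the plane. Choose $\psi=r\operatorname{Re}(h(\log r)\se^{i\vartheta})$ with a complex valued $h\in C_c^\infty(\R)$. Then $v_r=\operatorname{Im}(h\se^{i\vartheta})$ and $v_\vartheta=\operatorname{Re}((h+h')\se^{i\vartheta})$, so that
\[
A=2\pi\int_\R\operatorname{Im}(h\overline{h'})\ud s,\qquad\|\Delta\psi\|_2^2=\pi\int_\R|h''+2h'|^2\ud s .
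\]
For $h(s)=\se^{iks}\zeta(k^2s)$, with a fixed real $0\neq\zeta\in C_c^\infty(\R)$, we get $A/\|\Delta\psi\|_2^2=-\frac1{2k}(1+O(k))$. It remains to let $k\to0^\pm$.
\end{proof}

\section{Asymptotic stability of weak solutions}

For $R>0$, define
\[
\lambda(R)=\sup\big\{(w_0,\varphi):\ \|\varphi\|_2\leqslant1,\ \|\varphi\|_\infty\leqslant R^{-\frac32}\big\}.
\]
This function is non-increasing. If $w_0\in L^p$ with $1\leqslant p<2$, the H\"older inequality gives
\begin{equation}\label{lambda}
\lambda(R)\leqslant R^{-3(\frac1p-\frac12)}\|w_0\|_p .
\end{equation}
By the density of $L^1\cap L^2$ in $L^2$, we have $\lambda(R)\to0$ as $R\to\infty$ for every $w_0\in L^2$.

\begin{lemma}\label{l:low}
Let $\ve\leqslant\frac14$, and let $w$ be either a weak solution of \eqref{w} or one of the approximations $w^\delta$. Then, for almost all $t>0$ and all $R\geqslant1$,
\begin{equation}\label{low}
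\begin{split}
\|w(t)\|_2\leqslant C\bigg(&R\|\nabla w(t)\|_2+\lambda(R)+\frac1R\int_0^t\|\nabla w\|_2\ud s\\
&+\frac1{R^2}\int_0^t\|w\|_2\ud s+\frac1{R^{5/2}}\int_0^t\|w\|_2^2\ud s\bigg).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ with $w(t)\in H^1_{0,\sigma}(D)$, and put $\varphi=\Pi_Rw(t)$. By \eqref{cut2},
\begin{equation}\label{low1}
\|w(t)\|_2^2\leqslant2(w(t),\varphi)+\|w(t)-\varphi\|_2^2\leqslant2(w(t),\varphi)+CR\|w(t)\|_2\|\nabla w(t)\|_2 .
\end{equation}
By \eqref{cut1}, the field $\varphi$ is a limit in $H^1\cap W^{1,\infty}$ of elements of $\Cs(D)$ supported in $\{r\geqslant R\}$. On this set $|V|\leqslant C/R$. Hence $\varphi$ is an admissible test function in \eqref{weak} and, since $R>\delta$, in \eqref{approx}. We also have $(w_0^\delta,\varphi)=(w_0,\varphi)$ and $\|J_\delta w\|_2\leqslant\|w\|_2$. In both cases, we obtain
\begin{multline*}
(w(t),\varphi)\leqslant(w_0,\varphi)+\|\nabla\varphi\|_2\int_0^t\Big(\|\nabla w\|_2+\frac CR\|w\|_2\Big)\ud s\\
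+\|\nabla\varphi\|_\infty\int_0^t\|w\|_2^2\ud s .
\end{multline*}
Now \eqref{cut1} gives $(w_0,\varphi)\leqslant C\lambda(R)\|w(t)\|_2$ and bounds both norms of $\nabla\varphi$. We insert these estimates into \eqref{low1} and divide by $\|w(t)\|_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}: decay]
Let $w$ be either $w^\delta$ or a weak solution satisfying the strong energy inequality. With $M=\|w_0\|_2$, we have $\|w(s)\|_2\leqslant M$ and $\int_0^\infty\|\nabla w\|_2^2\ud s\leqslant M^2$.

Fix $t\geqslant\se$ and $N\geqslant1$. For almost all $s\in(\sqrt t,t)$, we have $\|w(t)\|_2\leqslant\|w(s)\|_2$. Applying \eqref{low} at time $s$ with $R=N\sqrt s$, we get
\[
\|w(t)\|_2\leqslant C\Big(N\sqrt s\,\|\nabla w(s)\|_2+\lambda(t^{\frac14})+\frac MN+M^2t^{-\frac18}\Big).
\]
We average this inequality over $(\sqrt t,t)$ with respect to the measure ${\rm d}s/s$. By the Schwarz inequality,
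\[
\frac2{\log t}\int_{\sqrt t}^t\sqrt s\,\|\nabla w(s)\|_2\,\frac{{\rm d}s}s\leqslant M\Big(\frac2{\log t}\Big)^{\frac12}.
\]
The choice $N=(\log t)^{1/4}$ leads to
\begin{equation}\label{modulus}
\|w(t)\|_2\leqslant C\Big(M(\log t)^{-\frac14}+\lambda(t^{\frac14})+M^2t^{-\frac18}\Big).
\end{equation}
The right-hand side tends to zero as $t\to\infty$, which proves the last assertion of the theorem. It is also independent of $\delta$. Since $w^\delta(t)$ converges weakly for each $t$, the solution constructed in Section 3 satisfies \eqref{modulus} as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to prove the estimate for $w=w^\delta$, with a constant independent of $\delta$. Let $\mu\leqslant\frac18$ and put
\[
X=\int_0^T(1+t)^{2\mu-1}\|w\|_2^2\ud t,\qquad Y=\int_0^T(1+t)^{2\mu}\|\nabla w\|_2^2\ud t .
\]
Multiplying \eqref{endelta} by $(1+t)^{2\mu}$ and integrating, we find
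\begin{equation}\label{XY}
(1+T)^{2\mu}\|w(T)\|_2^2+Y\leqslant M^2+2\mu X .
\end{equation}
Next, we square \eqref{low} with $R=N\sqrt{1+t}$, multiply by $(1+t)^{2\mu-1}$, and integrate over $(0,T)$. The second and the last terms give convergent integrals, by \eqref{lambda} and the assumptions on $\mu$. To the third and fourth terms we apply the one dimensional Hardy inequality
\[
\int_0^T(1+t)^{a-2}\Big(\int_0^tf\ud s\Big)^2\ud t\leqslant\frac4{(1-a)^2}\int_0^T(1+t)^af^2\ud t,\qquad a<1,
\]
with $a=2\mu$ and $a=2\mu-1$, respectively. The result is
\[
X\leqslant CN^2Y+CN^{-4}X+C(w_0,\mu).
\]
Choosing a large absolute $N$, we obtain $X\leqslant C_1Y+C(w_0,\mu)$ with an absolute $C_1$. For $\mu\leqslant\mu_0=\min\{\frac18,\frac1{2C_1}\}$, the conclusion follows from \eqref{XY}.
\end{proof}

\section{Flows with swirl and perturbations without symmetry}

In this section $D=\R^3$, and $\mathbb P$ is the Leray projector. A \emph{mild solution} of \eqref{w} is a solution of the integral equation
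\begin{equation}\label{mild}
w=\se^{t\Delta}w_0-B(V\otimes w+w\otimes V+w\otimes w),
\end{equation}
where
\[
B(F)(t)=\int_0^t\se^{(t-s)\Delta}\mathbb P\dv F(s)\ud s .
\]
Since $\dv V=0$ in $\Omega$, a mild solution satisfies \eqref{w} in $\Omega$ in the sense of distributions. We recall that $\se^{\tau\Delta}\mathbb P\dv$ is the convolution with a kernel $K_\tau$ such that
\begin{equation}\label{K}
|K_\tau(x)|\leqslant C(\sqrt\tau+|x|)^{-4},
\end{equation}
see \cite[Ch.~11]{Lem}.

Denote by $\|\cdot\|_{a,b}$ the norm of $L^a(\R^2_{x'};L^b(\R_{x_3}))$. For $a\leqslant a_1$ and $b\leqslant b_1$, estimate \eqref{K} and the Young inequality give
\begin{equation}\label{young}
\|K_\tau*F\|_{a_1,b_1}\leqslant C\tau^{-\frac12-(\frac1a-\frac1{a_1})-\frac12(\frac1b-\frac1{b_1})}\|F\|_{a,b}.
\end{equation}
For $p\in\{\frac32,2,3\}$, let $X_p$ be the Banach space with the norm
\[
\|z\|_{X_p}=\sup_{t>0}\Big(\|z(t)\|_p+\sum_{q\in\{p,\infty\}}t^{\kappa(q)}\big\|z(t)/\omega(t)\big\|_{\infty,q}\Big),
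\]
where
\[
\omega(x,t)=\Big(1+\frac{\sqrt t}r\Big)^{\frac14},\qquad\kappa(q)=\frac3{2p}-\frac1{2q}.
\]
The Young inequality for the heat kernel shows that $\|\se^{t\Delta}z_0\|_{X_p}\leqslant C\|z_0\|_p$.

\begin{lemma}\label{l:B}
If $|F|\leqslant(t^{-1/2}+r^{-1})|z|$, then $\|B(F)\|_{X_p}\leqslant C\|z\|_{X_p}$.
\end{lemma}

\begin{proof}
Let $\|z\|_{X_p}=1$. Write $F(s)=F_1(s)+F_2(s)$, where $F_1$ and $F_2$ are the restrictions of $F$ to $\{r>\sqrt s\}$ and $\{r\leqslant\sqrt s\}$. Since $\kappa(p)=1/p$,
\[
\|F_1(s)\|_p\leqslant2s^{-\frac12},\qquad\|F_2(s)\|_{\frac43,p}\leqslant Cs^{\frac18-\frac1p}\big\|r^{-\frac54}\big\|_{L^{4/3}(\{|x'|\leqslant\sqrt s\})}\leqslant Cs^{\frac14-\frac1p}.
\]
As $\frac43<p<4$, estimate \eqref{young} gives
\[
\|B(F)(t)\|_p\leqslant C\int_0^t\Big((t-s)^{-\frac12}s^{-\frac12}+(t-s)^{\frac1p-\frac54}s^{\frac14-\frac1p}\Big)\ud s\leqslant C .
\]
Now let $q\in\{p,\infty\}$ and $\kappa=\kappa(q)$. By \eqref{young} again, the part of $B(F)(t)$ coming from $s<t/2$ has its norm $\|\cdot\|_{\infty,q}$ bounded by
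\[
C\int_0^{t/2}\Big(t^{-\frac12-\kappa}s^{-\frac12}+t^{\frac1p-\frac54-\kappa}s^{\frac14-\frac1p}\Big)\ud s\leqslant Ct^{-\kappa}.
\]
For $t/2<s<t$, we have
\[
\|F(x',\cdot,s)\|_{L^q(\R)}\leqslant Ct^{-\kappa-\frac12}\big(1+t^{\frac58}r^{-\frac54}\big).
\]
The integral of $|K_\tau|$ in $x_3$ is at most $C(\sqrt\tau+r)^{-3}$. The convolutions in $\R^2$ of this function with $1$ and with $r^{-5/4}$ are bounded by $C\tau^{-1/2}$ and $C\tau^{-1/2}(\sqrt\tau+r)^{-5/4}$, respectively. So, for each $x'\neq0$, the remaining part of $B(F)(t)$ has its $L^q$-norm in $x_3$ bounded by
\[
Ct^{-\kappa-\frac12}\int_0^{t/2}\tau^{-\frac12}\Big(1+t^{\frac58}(\sqrt\tau+r)^{-\frac54}\Big)\ud\tau\leqslant Ct^{-\kappa}\big(1+t^{\frac18}r^{-\frac14}\big)\leqslant Ct^{-\kappa}\omega .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mild}]
Every $w\in X_3$ satisfies
\[
|w|\leqslant\|w\|_{X_3}\,t^{-\frac12}\omega\leqslant\|w\|_{X_3}\big(t^{-\frac12}+r^{-1}\big).
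\]
Hence, by Lemma \ref{l:B}, the operator $L_wz=B(V\otimes z+z\otimes V+w\otimes z)$ has norm at most $C(\ve_1+\|w\|_{X_3})$ on each of the spaces $X_{3/2}$, $X_2$, $X_3$. For small $\ve_1$, the Banach fixed point theorem gives a solution of \eqref{mild} with $\|w\|_{X_3}\leqslant C\|w_0\|_3$. This proves the first two estimates of the theorem.

We now fix this solution, and take $\ve_1$ so small that the three norms of $L_w$ are at most $\frac12$. The linear operator
\[
Sz_0=\sum_{k=0}^\infty(-L_w)^k\se^{t\Delta}z_0
\]
is bounded from $L^p$ to $X_p$ for $p\in\{\frac32,2,3\}$, and $w=Sw_0$. In particular, $\|w(t)\|_2\leqslant C\|w_0\|_2$ if $w_0\in L^2$.

It remains to prove the decay. For $(p,\ell)=(\frac32,2)$ and $(p,\ell)=(2,3)$, we claim that
\begin{equation}\label{interp}
\|z(t)\|_\ell\leqslant Ct^{-\frac32(\frac1p-\frac1\ell)}\|z\|_{X_p}=Ct^{-\frac14}\|z\|_{X_p}.
\end{equation}
On $\{r>\sqrt t\}$, where $\omega\leqslant2$, this follows by interpolation between $L^p$ and $L^\infty$. On the complement, for $\|z\|_{X_p}=1$,
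\[
\int_{\{r\leqslant\sqrt t\}}|z(t)|^\ell\ud x\leqslant t^{-\frac{3(\ell-p)}{2p}}\;t^{-1}\int_{\{|x'|\leqslant\sqrt t\}}\omega^\ell\ud x'\leqslant Ct^{-\frac{3(\ell-p)}{2p}},
\]
which proves \eqref{interp}. If $w_0\in L^\ell$, then for every $z_0\in L^p\cap L^\ell$ we obtain
\[
\limsup_{t\to\infty}\|w(t)\|_\ell\leqslant C\|w_0-z_0\|_\ell+\limsup_{t\to\infty}\|Sz_0(t)\|_\ell=C\|w_0-z_0\|_\ell .
\]
Since $L^p\cap L^\ell$ is dense in $L^\ell$, the left-hand side is zero.
\end{proof}

\end{document}
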